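\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\Dh}{\widehat{\mathrm D}}
\newcommand{\Gh}{\widehat\Gamma}
\newcommand{\Xh}{\widehat X}
\newcommand{\Yh}{\widehat Y}
\newcommand{\Ah}{\widehat{\mathsf A}^{(\kappa)}}
\newcommand{\V}{\mathsf V^{(\kappa)}}
\newcommand{\T}{\mathsf T}
\newcommand{\J}{\mathsf J}
\newcommand{\fT}{\mathfrak T}
\newcommand{\fU}{\mathfrak U}
\newcommand{\bn}{\boldsymbol n}
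\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dual}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Shape Holomorphy of the Maxwell Electric Field Integral Equation:\\
High-Frequency Bounds on Lipschitz and Polyhedral Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Maxwell electric field integral equation (EFIE) operator of a
Lipschitz obstacle as a function of a complex shape deformation and of the
wavenumber $\kappa\ge1$. Henr\'iquez showed that, after transport to a
reference boundary, it extends holomorphically to a $\delta$-neighborhood of a
compact family of deformations, with norm at most $C\kappa^2e^{C\kappa\delta}$,
provided that the family extends to a hold-all domain.

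We remove this proviso and give an explicit domain of holomorphy. We lower the
power of $\kappa$ from $2$ to $5/3+\varepsilon$ on every Lipschitz boundary, to
$3/2+\varepsilon$ on convex and piecewise $\mathscr C^1$ boundaries, and to
$3/2$ on piecewise $\mathscr C^{1,\alpha}$ boundaries. The exponential rate is
reduced to the oscillation of the imaginary part of the deformation. For
polyhedra, both the power $3/2$ and this rate are optimal.

We also show that the bound $\kappa^{3/2}$ does not extend to all Lipschitz
boundaries, by constructing an obstacle for which it fails by more than any
power of $\log\kappa$. The exact exponent for general Lipschitz boundaries, which
lies in $[3/2,5/3]$, remains open.
\end{abstract}

\section{Introduction}

The electric field integral equation (EFIE) determines the current that a
time-harmonic electromagnetic wave induces on a bounded perfect conductor in
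$\R^3$. When the conductor is the image of a reference domain under a
deformation, the EFIE operator can be transported to the reference boundary.
Its holomorphic dependence on the deformation is called \emph{shape
holomorphy}. This work concerns the size of the holomorphic extension at large
wavenumbers $\kappa$.

The question comes from uncertainty quantification and model reduction. The
theory of \cite{CCS} turns a bounded holomorphic extension into polynomial
approximations whose rate does not depend on the number of geometric
parameters. The constant in the error estimate is proportional to the bound on
the extension, and it deteriorates as the domain of the extension shrinks. Both
therefore have to be controlled in terms of $\kappa$.

\subsection{Previous Work}

Shape holomorphy of the EFIE was proved for $\mathscr C^{1,1}$ surfaces in
\cite{H11} and for Lipschitz surfaces in \cite{H}, which is our starting point.
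The main result of the latter, \cite[Theorem~4.3]{H}, treats a compact family
$\fT$ of bi-Lipschitz deformations that extends to a compact family of
bi-Lipschitz self-maps of a hold-all domain. On a complex neighborhood
$\fT_\delta$, it bounds the transported operator by
\begin{equation}\label{eq:old}
 \sup_{r\in\fT_\delta}\norm{\Ah_r}\le C\kappa^2e^{C\kappa\delta},
 \qquad\kappa\ge1.
\end{equation}
The proof rests on a bound of order $\kappa$ for the Helmholtz single layer
operator from $H^{-1/2}$ to $H^{1/2}$. For real shapes that bound is due to
\cite{GLMS}. It was extended to complex shapes in \cite{HDP}, where it is
recorded as the best available on Lipschitz surfaces. The corresponding bound
on $L^2$ is of order one, see \cite[Section~6]{CS}. Holomorphy in $L^2$ had
earlier been obtained by complexifying the kernel \cite{DH}, as we do here.

More is known on smoother real surfaces. Galkowski and Smith \cite{GS} bounded
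the single layer operator on $L^2$ by $C\kappa^{-1/2}\log\kappa$ for finite
unions of compact pieces of $\mathscr C^{1,1}$ surfaces, and suggested that the
logarithm is superfluous. See also \cite{HT}. They reduce the problem to an
estimate for the restriction of waves to the surface, of the kind proved in
\cite{BGT}. We borrow this idea. For rough sets, such estimates were developed
for Falconer's distance problem and the Schr\"odinger maximal function
\cite{DGOWWZ,DZ}.

\subsection{Contributions}

We extend the transported EFIE operator holomorphically to an explicit open set
that contains every admissible deformation, without a hold-all domain
(Theorem~\ref{thm:main}). Let $\eta$ be the oscillation of $\im r$ on the
reference boundary. On every Lipschitz boundary we prove
\begin{equation}\label{eq:new}
 \norm{\Ah_r}\le C_\varepsilon\,\kappa^{5/3+\varepsilon}(1+\kappa\eta)^4e^{\kappa\eta}.
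\end{equation}
This improves \eqref{eq:old} already for real shapes. Moreover, polynomial
growth now only requires $\im r$ to be of size $\kappa^{-1}$ in $L^\infty$. Its
derivative may be of fixed size.

The power of $\kappa$ drops to $3/2+O(L^2)$ if the boundary is covered by
finitely many graphs with Lipschitz constant $L$, and to exactly $3/2$ if the
graphs are of class $\mathscr C^{1,\alpha}$ for some $\alpha>0$. The main tool
is an $L^2$ bound for oscillatory integrals with Lipschitz phase
(Lemma~\ref{lem:osc}). In three dimensions and for real $\kappa$, it also
removes the logarithm from the bound of \cite{GS}, under weaker regularity.

We complement these estimates with two lower bounds. On any boundary with a
flat piece, the growth $\kappa^{3/2}e^{\kappa\eta}$ is attained
(Proposition~\ref{prop:flat}). One would then expect $\kappa^{3/2}$ to be the
correct bound on all real Lipschitz shapes. We disprove this: for one fixed
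Lipschitz obstacle, the norm exceeds
\[
 c\,\kappa^{3/2}\exp\bigl(c\sqrt{\log\kappa/\log\log\kappa}\,\bigr)
\]
along a sequence $\kappa\to\infty$ (Theorem~\ref{thm:counter}).

\subsection{Outline}

Section~\ref{sec:prelim} expresses the EFIE on the reference boundary.
Section~\ref{sec:restriction} proves the restriction estimates, from which
Section~\ref{sec:main} derives the main theorem. Section~\ref{sec:lower}
contains the lower bounds, and Section~\ref{sec:param} treats affine families.
We conclude in Section~\ref{sec:conclusion}.

\subsection{Notation}

The dot product and all duality pairings are bilinear, and $|\cdot|$ is the
Euclidean norm. Area and $\mathrm ds$ refer to two-dimensional Hausdorff
measure. A \emph{graph} is the image under a rigid motion of a set
$\{(x',\phi(x')):x'\in\R^2\}$. We write $A\lesssim B$ if $A\le CB$ with $C$
independent of the wavenumber and of the length scales involved, and
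$A\simeq B$ if also $B\lesssim A$. We fix
$\chi\in\mathscr C_0^\infty((1/2,2))$ with $\chi\ge0$ and
$\sum_{\rho\in2^\Z}\chi(s/\rho)=1$ for $s>0$.

\section{Preliminaries}\label{sec:prelim}

We recall the trace spaces in Subsection~\ref{sec:traces}, introduce the domain
of holomorphy in Subsection~\ref{sec:geometry}, and state the formula for the
transported operator in Subsection~\ref{sec:transport}.

\subsection{Maxwell Trace Spaces}\label{sec:traces}

Let $\Dh\subset\R^3$ be a bounded Lipschitz domain with connected boundary
$\Gh$ and outer normal $\bn$. The spaces $H^s(\Gh)$, $|s|\le1$, form an
interpolation scale \cite[Appendix~B]{McL}. We write $\norm{\cdot}_{s,t}$ for
the operator norm from $H^s(\Gh)$ to $H^t(\Gh)$, and
$\mathsf Z:H^{1/2}(\Gh)\to H^1(\Dh)$ for a bounded right inverse of the trace.

Set $\Xh=\boldsymbol H^{-1/2}(\dv_{\Gh},\Gh)$ and
$\Yh=\boldsymbol H^{-1/2}(\curl_{\Gh},\Gh)$. By \cite{BCS}, the traces
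$\gamma_\times u=\bn\times u$ and $\gamma_\top u=\bn\times(u\times\bn)$ map
$\boldsymbol H(\curl,\Dh)$ boundedly onto $\Xh$ and $\Yh$, and the pairing
\begin{equation}\label{eq:green}
 \dual{\gamma_\top v}{\gamma_\times u}
 =\int_{\Dh}(v\cdot\curl u-u\cdot\curl v)\dd x
\end{equation}
identifies $\Yh$ with the dual of $\Xh$. As in \cite{H}, all norms are
independent of $\kappa$.

For $g\in W^{1,\infty}(\Dh)$, define $\J_g:\Xh\to H^{-1/2}(\Gh)$ by
\[
 \dual{\J_gj}{\phi}=\dual{\gamma_\top((\mathsf Z\phi)\nabla g)}{j}.
\]
Since $\curl(w\nabla g)=\nabla w\times\nabla g$ for $w\in H^1(\Dh)$, the linear
map $g\mapsto\J_g$ satisfies
\begin{equation}\label{eq:J}
 \norm{\J_g}\lesssim\norm{\nabla g}_{L^\infty(\Dh)}.
\end{equation}
For $g=x_\ell$, the distribution $\J_gj$ is the Cartesian component $j_\ell$.

Our lower bounds use currents $j=\gamma_\times\nabla w$ with $w$ smooth. They
satisfy
\begin{equation}\label{eq:loop}
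 \dv_{\Gh}j=0\quad\text{and}\quad
 \norm j_{\Xh}\lesssim\norm{\nabla w}_{L^2(\Dh)}.
\end{equation}
By \eqref{eq:green}, $\J_gj$ then depends only on the values of $\nabla g$ on
the support of $w$.

\subsection{Domain Transformations}\label{sec:geometry}

We call $r\in W^{1,\infty}(\Dh;\R^3)$ \emph{admissible} if it is a bi-Lipschitz
map onto a bounded Lipschitz domain and $\operatorname{ess\,inf}\det Dr>0$. We
then set $\Gamma_r=r(\Gh)$. For a set $\fT$ of admissible maps, $\fT_\delta$
denotes its open $\delta$-neighborhood in $W^{1,\infty}(\Dh;\C^3)$, normed by
$\norm r_{L^\infty}+\norm{Dr}_{L^\infty}$.

\begin{definition}
For $m\ge1$, let $\fU_m$ consist of all $r\in W^{1,\infty}(\Dh;\C^3)$ with
$\norm{Dr}_{L^\infty}\le m$ and
\[
 |\re(r(x)-r(y))|-|\im(r(x)-r(y))|\ge|x-y|/m,\qquad x,y\in\Gh.
\]
We set $\fU=\bigcup_m\fU_m$ and
$\eta(r)=\max_{x,y\in\Gh}|\im(r(x)-r(y))|$.
\end{definition}

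Every admissible map lies in $\fU$. As $\Dh$ is a Lipschitz domain,
$\Lip(v)\le C\norm{Dv}_{L^\infty}$ for all $v\in W^{1,\infty}(\Dh;\C^3)$. Each
point of $\fU_m$ is therefore the center of a ball contained in $\fU_{2m}$.
Hence $\fU$ is open, and every compact set $\fT$ of admissible maps satisfies
\begin{equation}\label{eq:compact}
 \fT_{\delta_0}\subset\fU_m\quad\text{for some }m\ge1\text{ and }\delta_0>0.
\end{equation}
For $r\in\fU_m$ and $z=r(x)-r(y)$ we also have, with $\theta=1-1/(Cm^2)$,
\begin{equation}\label{eq:cone}
 |x-y|/m\le|\re z|\le Cm|x-y|\quad\text{and}\quad|\im z|\le\theta|\re z|.
\end{equation}

On the cone $\Omega=\{z\in\C^3:|\im z|<|\re z|\}$ one has $\re(z\cdot z)>0$.
The principal square root thus defines holomorphic functions
\[
 d(z)=\sqrt{z\cdot z}\quad\text{and}\quad
 G(z)=\frac{e^{i\kappa d(z)}}{4\pi d(z)}.
\]
From $2(\im d)^2=|z\cdot z|-\re(z\cdot z)$ and $|z\cdot z|\le|z|^2$ we obtain
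\begin{equation}\label{eq:imd}
 |\im d(z)|\le|\im z|.
\end{equation}

\subsection{The Transported EFIE Operator}\label{sec:transport}

Let $r$ be admissible, and let $\V_{\Gamma_r}$ be the single layer operator on
$\Gamma_r$, with kernel $G(x-y)$. The EFIE operator is given by
\[
 \dual{\mathsf A^{(\kappa)}_{\Gamma_r}j}{v}
 =i\kappa\sum_{\ell=1}^3\dual{v_\ell}{\V_{\Gamma_r}j_\ell}
 +\frac1{i\kappa}\dual{\dv_{\Gamma_r}v}{\V_{\Gamma_r}\dv_{\Gamma_r}j}.
\]
Let $\mathsf P_r$ be the surface Piola isomorphism of
\cite[Proposition~2.7]{H}. The transported operator
$\Ah_r\in\mathscr L(\Xh,\Yh)$ of \cite{H} is characterized by
$\dual{\Ah_rj}{v}=
\dual{\mathsf A^{(\kappa)}_{\Gamma_r}\mathsf P_r^{-1}j}{\mathsf P_r^{-1}v}$.
We need two facts about $\mathsf P_r$, established in
\cite[Lemma~2.9 and proof of Proposition~3.4]{H}. With the pushforward
$\dual{r_*\mu}{\phi}=\dual{\mu}{\phi\circ r}$, they read
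\begin{equation}\label{eq:piola}
 \dv_{\Gamma_r}\mathsf P_r^{-1}j=r_*\dv_{\Gh}j\quad\text{and}\quad
 (\mathsf P_r^{-1}j)_\ell=r_*\J_{r_\ell}j,\qquad j\in\Xh.
\end{equation}

For any $r\in\fU$ and $\mu\in L^2(\Gh)$, define
\[
 (\V_r\mu)(x)=\int_{\Gh}G(r(x)-r(y))\mu(y)\dd s_y.
\]
If $r$ is admissible, then $\V_r\mu=(\V_{\Gamma_r}r_*\mu)\circ r$, and this
identity extends by density to $H^{-1/2}(\Gh)$. Hence \eqref{eq:piola} gives
\begin{equation}\label{eq:efie}
 \dual{\Ah_rj}{v}
 =i\kappa\sum_{\ell=1}^3\dual{\J_{r_\ell}v}{\V_r\J_{r_\ell}j}
 +\frac1{i\kappa}\dual{\dv_{\Gh}v}{\V_r\dv_{\Gh}j}.
\end{equation}
Theorem~\ref{thm:single} will show that the right-hand side is meaningful for
all $r\in\fU$. We take it as the definition of $\Ah_r$ there.

\section{Restriction of Waves to the Boundary}\label{sec:restriction}

This section measures how strongly a superposition of plane waves can
concentrate on a real surface. For $k>0$ and $f\in L^2(\Sph)$, set
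\[
 E_kf(x)=\int_{\Sph}e^{ik\omega\cdot x}f(\omega)\dd\omega,
 \qquad\text{and recall that}\qquad
 E_k1(x)=4\pi\frac{\sin k|x|}{k|x|}.
\]
The mean of $e^{ik\omega\cdot y}$ over $|y|<1/k$ is a positive absolute
constant. Therefore
\begin{equation}\label{eq:mean}
 |E_kf(x)|^2\lesssim k^3\int_{B(x,1/k)}|E_kf|^2\dd y.
\end{equation}

\begin{definition}
A Borel set $\Sigma\subset\R^3$ has \emph{restriction exponent} $\beta>0$, with
constant $C_\Sigma$, if for all $f$, all $x\in\R^3$, and all $k,\rho>0$ with
$k\rho\ge1$,
\begin{equation}\label{eq:restriction}
 \int_{\Sigma\cap B(x,\rho)}|E_kf|^2\dd s
 \le C_\Sigma\,k^{-2}(k\rho)^\beta\norm f^2_{L^2(\Sph)}.
\end{equation}
\end{definition}

This property passes to subsets and to finite unions. We shall verify it with
the help of two lemmas, the first of which is standard.

\begin{lemma}\label{lem:mult}
Let $F(u)=\int_{\R^n}e^{i\xi\cdot u}\widetilde F(\xi)\dd\xi$ with
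$\widetilde F\in L^1$, and let $\psi$ be a measurable map into $\R^n$.
Multiplying the kernel of an integral operator between $L^2$ spaces by
$F(\psi(x)-\psi(y))$ increases its norm by a factor of at most
$\norm{\widetilde F}_{L^1}$.
\end{lemma}

\begin{proof}
For each $\xi$, multiplication by $e^{\pm i\xi\cdot\psi}$ is unitary. Integrate
in $\xi$.
\end{proof}

\subsection{Oscillatory Integrals with Lipschitz Phase}

Let $I$ be a compact interval and $g:I\to\R$ a Lipschitz function. For a
Hilbert--Schmidt operator $W$ on $L^2(I)$, let $\mathsf M_gW$ be obtained by
multiplying its kernel by $(g(x)-g(x'))/(x-x')$. Write $\norm\cdot_{S_p}$ for
the Schatten norm and, for $0<\alpha\le1$, set
$\norm h_\alpha=\norm h_{L^\infty(I)}+|I|^\alpha[h]_{\mathscr C^{0,\alpha}(I)}$.
We use two known results:
\begin{align}
 \norm{\mathsf M_gW}_{S_p}&\le C_0\,p\Lip(g)\norm W_{S_p},
 \qquad2\le p<\infty,\label{eq:PS}\\
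 \norm{\mathsf M_gW}&\le C_\alpha\norm{g'}_\alpha\norm W.\label{eq:BS}
\end{align}
Here $C_0\ge1$ is absolute and $C_\alpha\ge1$ depends only on $\alpha$. The
first is the theorem of Potapov and Sukochev \cite{PS}, with the dependence on
$p$ found in \cite{CMPS}. The second goes back to Birman and Solomyak, see
\cite{AP}.

The next lemma is a version of H\"ormander's $L^2$ theorem \cite{Hor} for
phases that are too rough for repeated integration by parts.

\begin{lemma}\label{lem:osc}
Let $I,I'$ be compact intervals of length at most one. Let
$\Phi(x,y)=xy+\sum_ng_n(x)h_n(y)$, where $g_n,h_n$ are real Lipschitz functions
and the series converges uniformly on $I\times I'$. For $\lambda\ge1$, let
$T:L^2(I')\to L^2(I)$ have kernel $e^{i\lambda\Phi(x,y)}$.
\begin{itemize}
\item[\rm(i)] If $\sum_n\Lip(g_n)\Lip(h_n)\le\varepsilon$ with
$\varepsilon>0$, then $\norm T\le4\lambda^{-1/2+2C_0\varepsilon}$.
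\item[\rm(ii)] If $C_\alpha\sum_n\norm{g_n'}_\alpha\Lip(h_n)\le1/2$, then
$\norm T\le4\lambda^{-1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $I'=[y_0,y_1]$ and $e_y(x,x')=e^{i\lambda(\Phi(x,y)-\Phi(x',y))}$. This
function is Lipschitz in $y$, and
\[
 \frac{\partial_ye_y(x,x')}{i\lambda(x-x')}
 =\Bigl(1+\sum_n\frac{g_n(x)-g_n(x')}{x-x'}h_n'(y)\Bigr)e_y(x,x').
\]
Integration over $I'$ yields the operator identity
\begin{equation}\label{eq:identity}
 H=TT^*+\sum_n\mathsf M_{g_n}(Th_n'T^*),
\end{equation}
where $H$ has kernel $(e_{y_1}-e_{y_0})/(i\lambda(x-x'))$. Each of the two terms
of $H$ is a multiple of the Hilbert transform on $I$, conjugated by a
unimodular function. Hence $\norm H\le2\pi/\lambda$. In case~(ii),
\eqref{eq:identity} and \eqref{eq:BS} give
$\norm T^2\le2\pi/\lambda+\norm T^2/2$, as required.

In case~(i), set $p=1/(2C_0\varepsilon)$. If $p<2$, the claim follows from
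$\norm T\le1$. Otherwise $\varepsilon\le1$, so the kernel of $H$ is bounded by
$2$, and
\[
 \norm H_{S_p}\le\norm H^{1-2/p}\norm H_{S_2}^{2/p}\le2\pi\lambda^{-1+2/p}.
\]
H\"older's inequality for Schatten norms gives
$\norm{Th_n'T^*}_{S_p}\le\Lip(h_n)\norm{TT^*}_{S_p}$, which is finite. By
\eqref{eq:PS}, the sum in \eqref{eq:identity} has $S_p$ norm at most
$\norm{TT^*}_{S_p}/2$. Thus
$\norm T^2\le\norm{TT^*}_{S_p}\le4\pi\lambda^{-1+4C_0\varepsilon}$.
\end{proof}

\subsection{Restriction Exponents of Lipschitz Surfaces}

For general surfaces we rely on the following estimate \cite{DGOWWZ,DZ}, in the
form stated in \cite[Section~4]{Sha}. If $0\le H\le1$ and
$\int_{B(x,t)}H\le At^2$ for all $x\in\R^3$ and $t\ge1$, then
\begin{equation}\label{eq:DZ}
 \int_{B(0,R)}|E_1f|^2H\dd x
 \le C_\varepsilon A\,R^{2/3+\varepsilon}\norm f_{L^2(\Sph)}^2,
 \qquad R\ge1,\ \varepsilon>0.
\end{equation}

\begin{theorem}\label{thm:restriction}
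There is an absolute constant $c_*\ge1$ such that the following assertions
hold. In each case, $C_\Sigma$ depends only on the parameters named.
\begin{itemize}
\item[\rm(i)] If $\Sigma\cap B(x,t)$ has area at most $Kt^2$ for all $x$ and
$t$, then $\Sigma$ has restriction exponent $2/3+\varepsilon$ for each
$\varepsilon>0$.
\item[\rm(ii)] A graph with $\Lip(\phi)\le L$, where $L>0$, has restriction
exponent $1/2+c_*L^2$.
\item[\rm(iii)] A subset of diameter at most $K$ of a graph with
$\norm{\nabla\phi}_{\mathscr C^{0,\alpha}}\le K$, where $0<\alpha\le1$, has
restriction exponent $1/2$.
\end{itemize}
\end{theorem}

\begin{proof}
For (i), scaling and translation reduce \eqref{eq:restriction} to $k=1$ and
$x=0$. Let $KH(y)$ be the area of $\Sigma\cap B(y,1)$. By \eqref{eq:mean}, the
left-hand side of \eqref{eq:restriction} is at most
$CK\int_{B(0,\rho+1)}|E_1f|^2H$, and \eqref{eq:DZ} applies.

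We prove (ii) and (iii) together, and write $\beta$ for the claimed exponent. In
(ii) we may assume $L\le1$, in view of (i). In (iii) we fix $L$ by
$6C_\alpha L^2=1$. Writing the surface locally over its tangent planes and
cutting off, we cover $\Sigma$ by boundedly many graphs with $\Lip(\phi)\le L$
and $[\nabla\phi]_{\mathscr C^{0,\alpha}}\lesssim1$. It suffices to treat one
of them.

\emph{Step 1: Dyadic decomposition.}
The best constant in front of $\norm f^2$ in \eqref{eq:restriction} is the norm
on $L^2(\Sigma\cap B(x,\rho))$ of the operator with kernel $E_k1(X-Y)$. Insert
the partition $\chi(|X-Y|/t)$, $t\in2^\Z$. By Schur's test, the terms with
$t\le1/k$ contribute $O(k^{-2})$ in total. For $1/k<t\le4\rho$, rescale by $t$
and set $\lambda=kt$. This preserves $\Lip(\phi)$. In case~(iii) only $t\le2K$
occurs, so the H\"older bound persists as well. The norm of the term $t$ is at
most $Ct/k$ times the norm, on the whole rescaled graph, of
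\begin{equation}\label{eq:unit}
 e^{\pm i\lambda|X-Y|}\,\chi(|X-Y|)/|X-Y|.
\end{equation}
We claim that the latter norm is $O(\lambda^{\beta-1})$. The term $t$ is then
$O(k^{-2}(kt)^\beta)$, and the geometric sum over $t$ gives
\eqref{eq:restriction}.

\emph{Step 2: Localization.}
Tile the base plane by squares of a small side $\delta\le1/8$, to be fixed
independently of $\lambda$. Each square interacts with $O(\delta^{-2})$ others,
so it suffices to treat one pair. The points $X_0,Y_0$ of the graph above the
two centers satisfy $1/4\le|Z|\le4$, where $Z=X_0-Y_0$. By
Lemma~\ref{lem:mult}, we may drop the amplitude in \eqref{eq:unit}. Rotate the
base plane so that $Z_2=0$, enlarge both squares to concentric axis-parallel
squares of side $2\delta$, and replace $\mathrm ds$ by Lebesgue measure on the
base. By Minkowski's inequality, we may also freeze the first coordinates of
$X$ and $Y$. Then
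\[
 U=X-X_0=(a,x,g(x)),\qquad W=Y-Y_0=(b,y,h(y)),\qquad|x|,|y|\le\delta,
\]
where $a,b$ are constants and $g,h$ are $L$-Lipschitz. All entries of $U$ and
$W$ are bounded by $2\delta$.

\emph{Step 3: Expansion of the phase.}
For small $\delta$ we have
$|Z+U-W|=\sum c_{\gamma\gamma'}U^\gamma W^{\gamma'}$, where
$|c_{\gamma\gamma'}|\le C^{1+|\gamma|+|\gamma'|}$ with an absolute $C$. The
bilinear part is $-|Z|^{-1}U\cdot PW$, with $P$ the orthogonal projection onto
$Z^\perp$. Note that $Pe_2=e_2$. Terms depending only on $x$ or only on $y$ do
not affect the norm. Discarding them leaves the phase $-|Z|^{-1}\Phi$, where
\[
 \Phi(x,y)=xy+P_{33}\,g(x)h(y)
 -|Z|\sum_{\substack{|\gamma|,|\gamma'|\ge1\\|\gamma|+|\gamma'|\ge3}}
 c_{\gamma\gamma'}U^\gamma W^{\gamma'}.
\]
We have $\Lip(U^\gamma)\le|\gamma|(2\delta)^{|\gamma|-1}$, and likewise for
$W$. The sum in Lemma~\ref{lem:osc}(i) is thus at most $L^2+C\delta\le2L^2$
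for small $\delta$. Apply that lemma with $\lambda/|Z|$ in place of $\lambda$,
the case $\lambda<|Z|$ being trivial. This proves the claim in case~(ii), with
$c_*=4C_0$.

In case~(iii), choose $\delta$ so small that also $\norm{g'}_\alpha\le2L$. The
norm $\norm\cdot_\alpha$ is submultiplicative and is at most $4\delta$ on each
entry of $U$. Hence
$\norm{(U^\gamma)'}_\alpha\le2|\gamma|(4\delta)^{|\gamma|-1}$. The sum in
Lemma~\ref{lem:osc}(ii) is then at most
$2L^2+C\delta\le3L^2=1/(2C_\alpha)$, and the claim follows.
\end{proof}

\section{Shape Holomorphy}\label{sec:main}

In Subsection~\ref{sec:single} we convert a restriction estimate on a real
surface into a bound for the single layer operator of a complex deformation.
The main result, Theorem~\ref{thm:main}, follows in Subsection~\ref{sec:efie}.
Constants may depend on $\Dh$ and $m$. We abbreviate
\[
 M(\kappa,r)=(1+\kappa\eta(r))^4e^{\kappa\eta(r)}.
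\]

\subsection{Shape Holomorphy of the Single Layer Operator}\label{sec:single}

Fix $r\in\fU_m$. For a function $F$ that is smooth near the compact set
$r(\Gh)-r(\Gh)\subset\C^3=\R^6$, let $\T[F]$ be the operator on $\Gh$ with
kernel $F(r(x)-r(y))$. Derivatives $\partial^\gamma$ refer to the six real
variables.

\begin{lemma}\label{lem:chain}
For $s,t\in\{0,1\}$, one has
$\norm{\T[F]}_{-s,t}\lesssim\max_{|\gamma|\le s+t}\norm{\T[\partial^\gamma F]}_{0,0}$.
\end{lemma}

\begin{proof}
Let $r^1,\dots,r^6$ be the real components of $r$. Their surface gradients are
bounded, and
\[
 \nabla_{\Gh}\T[F]\mu=\sum_{l=1}^6(\nabla_{\Gh}r^l)\,\T[\partial_lF]\mu,
 \qquad\mu\in L^2(\Gh).
\]
This gives the case $(s,t)=(0,1)$. The transpose of $\T[F]$ is $\T[F(-\,\cdot)]$,
so duality gives the case $(1,0)$. Applying the latter to $\partial_lF$ in the
displayed formula gives the case $(1,1)$.
\end{proof}

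\begin{theorem}\label{thm:single}
The following assertions hold.
\begin{itemize}
\item[\rm(i)] For each $\kappa>0$, the map $r\mapsto\V_r$ is holomorphic from
$\fU$ into $\mathscr L(H^{-1/2}(\Gh),H^{1/2}(\Gh))$. It is bounded on each
$\fU_m$, uniformly for bounded $\kappa$.
\item[\rm(ii)] Let $r,r_0\in\fU_m$, where $r_0$ is real and $\Sigma=r_0(\Gh)$
has restriction exponent $\beta$. Set $\zeta=\max_{\Gh}|\re r-r_0|$. Then, for
$\kappa\ge1$ and with $C=C(\Dh,m,\beta,C_\Sigma)$,
\[
 \kappa\norm{\V_r}_{0,0}+\norm{\V_r}_{-1/2,1/2}
 \le C\kappa^\beta(1+\kappa\zeta)^3M(\kappa,r).
\]
\end{itemize}
\end{theorem}

\begin{proof}
Write $z=u+iw$ and $G_\rho(z)=\chi(|u|/\rho)G(z)$ for $\rho\in2^\Z$, extended by
zero near the origin. Then $\V_r=\sum_\rho\T[G_\rho]$. By \eqref{eq:cone}, only
$\rho\lesssim1$ occurs, and the kernel of $\T[G_\rho]$ is supported where
$|x-y|\le2m\rho$.

\emph{Step 1: Scales with $\kappa\rho\lesssim1$.}
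On the cone in \eqref{eq:cone} we have
$|\partial^\gamma G_\rho|\lesssim\rho^{-1-|\gamma|}$. Schur's test and
Lemma~\ref{lem:chain} give
\begin{equation}\label{eq:near}
 \norm{\T[G_\rho]}_{-s,t}\lesssim\rho^{1-s-t},\qquad s,t\in\{0,1\}.
\end{equation}
Let $K_\rho(\mu)=\inf\{\norm{\mu_0}_{L^2}+\rho^{-1}\norm{\mu_1}_{H^{-1}}:
\mu=\mu_0+\mu_1\}$. The four bounds in \eqref{eq:near} imply
$|\dual{\nu}{\T[G_\rho]\mu}|\lesssim\rho K_\rho(\mu)K_\rho(\nu)$. Since
$H^{-1/2}=(L^2,H^{-1})_{1/2,2}$, we have
$\sum_\rho\rho K_\rho(\mu)^2\lesssim\norm\mu_{H^{-1/2}}^2$. By the
Cauchy--Schwarz inequality, these scales together contribute $O(1)$ to
$\norm{\V_r}_{-1/2,1/2}$. By \eqref{eq:near}, they contribute $O(1/\kappa)$ to
$\norm{\V_r}_{0,0}$.

For bounded $\kappa$ this covers all scales and proves the bound in (i). For
$\mu,\nu\in L^2(\Gh)$, the function $r\mapsto\dual{\nu}{\V_r\mu}$ is holomorphic
along complex lines in $\fU$, because its integrand is holomorphic and locally
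dominated by $C|\nu(x)\mu(y)|/|x-y|$. As $L^2$ is dense in $H^{-1/2}$ and $\V_r$
is locally bounded, holomorphy in operator norm follows. This proves (i).

\emph{Step 2: Factorization at scales with $\kappa\rho>1$.}
Let $|\gamma|\le2$ and $\kappa'=\kappa+1/\rho\le2\kappa$. For
$\rho/2\le s\le2\rho$, we use the identity
\[
 e^{i\kappa s}=\frac{\sin(\kappa's)-e^{-is/\rho}\sin(\kappa s)}{\sin(s/\rho)},
\]
whose denominator is bounded away from zero. With $s=|u|$, and by the
homogeneity of $d$, it gives
\begin{equation}\label{eq:factor}
 \partial^\gamma G_\rho
 =\kappa^{|\gamma|}\sum_{k\in\{\kappa,\kappa'\}}\frac{\sin k|u|}{|u|}F_k(u,w),
 \qquad F_k=e^{i\kappa(d(u+iw)-|u|)}g_k(u/\rho,w/\rho).
\end{equation}
Here $g_k$ is a polynomial in $(\kappa\rho)^{-1}$ whose coefficients are fixed
smooth functions on $\Omega$, supported where $1/2\le|u|\le2$.

Write $\eta=\eta(r)$. We multiply $F_k$ by two smooth cutoffs that equal one on
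$r(\Gh)-r(\Gh)$. The first is a function of $|w|/|u|$ that equals one on
$[0,\theta]$ and vanishes beyond $(1+\theta)/2$. The second is a function of
$\kappa(|w|-\eta)$ that equals one on $(-\infty,1]$ and vanishes beyond $2$. The
new $F_k$ is smooth on $\R^6$ and supported where
\[
 |u|\le2\rho\quad\text{and}\quad|w|\le\sigma:=\min\{2\rho,\eta+2/\kappa\}.
\]
There, $|F_k|\lesssim e^{\kappa\eta}$ by \eqref{eq:imd}. The function
$d(u+iw)-|u|$ is homogeneous of degree one and vanishes at $w=0$. Its
derivatives in the scaled variables $(u/\rho,w/\sigma)$ are therefore
$O(\sigma)$ on this support. Each scaled derivative of $F_k$ thus costs at most
a factor $C(1+\kappa\sigma)\lesssim1+\kappa\eta$. In the scaled variables, $F_k$
consequently has norm $O(M(\kappa,r))$ in $H^4(\R^6)$. As $4>6/2$, and as the
$L^1$ norm of the Fourier transform is invariant under linear changes of
variables, we conclude that
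\begin{equation}\label{eq:wiener}
 \norm{\widetilde F_k}_{L^1(\R^6)}\lesssim M(\kappa,r).
\end{equation}

\emph{Step 3: Use of the restriction estimate.}
Partition $\R^3$ into cubes $Q$ of side $\rho$. For $k\in\{\kappa,\kappa'\}$, let
$E_Qf$ be the restriction of $(E_kf)\circ\re r$ to $\Gh\cap Q$. By
\eqref{eq:mean},
\[
 \norm{E_Qf}_{L^2}^2\lesssim k^3\int_{|v|\le\zeta+1/k}\int_{\Gh\cap Q}
 |E_kf(r_0(x)+v)|^2\dd s_x\dd v
 \lesssim(1+k\zeta)^3k^{-2}(k\rho)^\beta\norm f^2.
\]
The last step uses \eqref{eq:restriction}, the bi-Lipschitz property of $r_0$ on
$\Gh$, and the fact that translating $E_kf$ multiplies $f$ by a unimodular
function.

With $u=\re(r(x)-r(y))$, the kernel $\sin(k|u|)/|u|$ on
$(\Gh\cap Q)\times(\Gh\cap Q')$ is that of $\frac k{4\pi}E_QE_{Q'}^*$. In
$\T[\partial^\gamma G_\rho]$, each cube interacts with boundedly many others.
Hence \eqref{eq:factor}, \eqref{eq:wiener} and Lemma~\ref{lem:mult} give
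\[
 \norm{\T[\partial^\gamma G_\rho]}_{0,0}\lesssim\kappa^{|\gamma|-1}N_\rho,
 \qquad N_\rho=(\kappa\rho)^\beta(1+\kappa\zeta)^3M(\kappa,r).
\]
In particular $\norm{\T[G_\rho]}_{0,0}\lesssim N_\rho/\kappa$, and
$\norm{\T[G_\rho]}_{-1,1}\lesssim\kappa N_\rho$ by Lemma~\ref{lem:chain}.
Interpolation gives $\norm{\T[G_\rho]}_{-1/2,1/2}\lesssim N_\rho$. Summing over
dyadic $1/\kappa<\rho\lesssim1$ and adding the contribution from Step~1 proves
(ii).
\end{proof}

Take $r=r_0=\operatorname{Id}$ and apply Theorem~\ref{thm:restriction}. The
$L^2$ norm of the usual single layer operator is then seen to be
$O(\kappa^{-1/3+\varepsilon})$ on Lipschitz boundaries and $O(\kappa^{-1/2})$ on
piecewise $\mathscr C^{1,\alpha}$ boundaries.

\subsection{Shape Holomorphy of the EFIE}\label{sec:efie}

\begin{theorem}\label{thm:main}
For each $\kappa>0$, formula \eqref{eq:efie} extends the transported EFIE
operator to a holomorphic map $\fU\to\mathscr L(\Xh,\Yh)$. Let $r\in\fU_m$. For
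$\kappa\le1$ one has $\norm{\Ah_r}\le C/\kappa$. For $\kappa\ge1$ the following
assertions hold, with constants depending only on $\Dh$, $m$ and the parameters
displayed.
\begin{itemize}
\item[\rm(i)] For every $\varepsilon>0$,
\[
 \norm{\Ah_r}\le C_\varepsilon\,\kappa^{5/3+\varepsilon}M(\kappa,r).
\]
\item[\rm(ii)] Let $r_0\in\fU_m$ be real and $\zeta=\max_{\Gh}|\re r-r_0|$. If
$r_0(\Gh)$ is covered by $N$ graphs with $\Lip(\phi)\le L$, where $L>0$, then
\[
 \norm{\Ah_r}\le C_{N,L}\,\kappa^{3/2+c_*L^2}(1+\kappa\zeta)^3M(\kappa,r).
\]
\item[\rm(iii)] If instead $r_0(\Gh)$ is covered by $N$ graphs with
$\norm{\nabla\phi}_{\mathscr C^{0,\alpha}}\le K$, where $0<\alpha\le1$, then
\[
 \norm{\Ah_r}\le C_{N,K,\alpha}\,\kappa^{3/2}(1+\kappa\zeta)^3M(\kappa,r).
\]
\end{itemize}
\end{theorem}

\begin{proof}
The maps $r\mapsto\J_{r_\ell}$ are bounded and linear by \eqref{eq:J}, so
holomorphy follows from \eqref{eq:efie} and Theorem~\ref{thm:single}(i). The
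same two formulas give
$\norm{\Ah_r}\lesssim(\kappa+\kappa^{-1})\norm{\V_r}_{-1/2,1/2}$. It remains to
combine Theorems~\ref{thm:single} and~\ref{thm:restriction}. For (i), take
$r_0=\re r\in\fU_m$. Then $\zeta=0$, and the bi-Lipschitz image $r_0(\Gh)$
satisfies the area condition of Theorem~\ref{thm:restriction}(i) with
$K=K(\Dh,m)$.
\end{proof}

In the setting of \eqref{eq:old}, the theorem takes the following form.

\begin{corollary}\label{cor:family}
Let $\fT\subset W^{1,\infty}(\Dh;\R^3)$ be a compact set of admissible maps.
There is $\delta_0>0$ such that, for $\kappa\ge1$, $0<\delta\le\delta_0$ and
$\varepsilon>0$,
\[
 \sup_{r\in\fT_\delta}\norm{\Ah_r}
 \le C_\varepsilon\,\kappa^{5/3+\varepsilon}(1+\kappa\delta)^4e^{2\kappa\delta}.
\]
If the boundaries $\Gamma_r$, $r\in\fT$, satisfy the hypothesis of
Theorem~\ref{thm:main}(iii) with common $N$, $K$ and $\alpha$, then the
right-hand side can be replaced by
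$C\kappa^{3/2}(1+\kappa\delta)^7e^{2\kappa\delta}$. This applies to polyhedra
with a bounded number of faces.
\end{corollary}

\begin{proof}
Use \eqref{eq:compact}. Each $r\in\fT_\delta$ satisfies $\eta(r)\le2\delta$, and
$\zeta\le\delta$ for some $r_0\in\fT$.
\end{proof}

\begin{remark}
Suppose that, for every $L>0$, finitely many $L$-Lipschitz graphs cover
$r_0(\Gh)$. Then item~(ii) gives the power $3/2+\varepsilon$ for every
$\varepsilon>0$. This is the case for finite unions of compact pieces of
$\mathscr C^1$ surfaces. It is also the case for every convex obstacle. Indeed,
let $L\le1$. Any two boundary points that admit outer normals within $L/2$ of a
unit vector $e$ satisfy $|e\cdot(x-y)|\le L|x-y|/2$. All such points therefore
lie on one $L$-Lipschitz graph, and finitely many $e$ suffice.

If $\Dh$ is a polyhedron and $\norm{Dr-I}_{L^\infty}\le q$ with $q$ small, the
image of each face under $\re r$ lies on an $O(q)$-Lipschitz graph. Taking
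$r_0=\re r$ gives the power $3/2+O(q^2)$ for arbitrary Lipschitz perturbations of
size $q$.
\end{remark}

\begin{remark}
Holomorphy of the inverse operator and of the solution is deduced in
\cite[Corollary~4.4]{H} from the bounded extension of $\Ah_r$, compactness of
$\fT$, and invertibility on $\fT$. By Theorem~\ref{thm:main}, that corollary also
holds without the hold-all assumption.
\end{remark}

\section{Lower Bounds}\label{sec:lower}

Subsection~\ref{sec:flat} shows that the power of $\kappa$ and the exponential
rate in Theorem~\ref{thm:main}(iii) cannot be lowered.
Subsection~\ref{sec:counter} shows that its regularity hypothesis cannot be
dropped.

\subsection{Boundaries with a Flat Piece}\label{sec:flat}

We adapt the classical Knapp example, whose scalar version for real shapes can
be found in \cite{HT}.

\begin{proposition}\label{prop:flat}
Suppose that $\Gh$ coincides with the plane $\{x_3=0\}$ in $B(0,8\ell)$. For each
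$\eta\in[0,\ell]$ there is $r\in\fU_2$ with $\re r=\operatorname{Id}$ and
$\eta(r)=\eta$ such that
\[
 \norm{\Ah_r}\ge c\,\kappa^{3/2}e^{\kappa\eta}\quad\text{for all }\kappa\ge\kappa_0.
\]
Here $c>0$ and $\kappa_0$ do not depend on $\eta$.
\end{proposition}

\begin{proof}
Set $r(x)=x-\frac{i\eta}2\max\{-1,\min\{1,x_1/\ell\}\}e_1$. Choose a nonnegative
$\psi\in\mathscr C_0^\infty((1,2))$ with $\psi(3/2)=1$. Let
$\sigma=c_0\kappa^{-1/2}$ with $c_0>0$ small, and define
\[
 w_\pm(x)=e^{\mp i\kappa x_1}\psi(\pm x_1/\ell)\,\psi(x_2/\sigma)\,
 \psi(\kappa x_3+3/2),\qquad j_\pm=\gamma_\times\nabla w_\pm.
\]
By \eqref{eq:loop}, $\norm{j_\pm}_{\Xh}^2\lesssim\kappa\sigma$ for large $\kappa$.
Since $Dr=I$ on the supports of $w_\pm$, formula \eqref{eq:efie} reads
\[
 \dual{\Ah_rj_-}{j_+}
 =i\kappa\iint G(r(x)-r(y))\,j_+(x)\cdot j_-(y)\dd s_x\dd s_y.
\]
The integration is over two rectangles of area $\ell\sigma$. On them,
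$r(x)-r(y)=(\tau,x_2-y_2,0)$ with $\tau=x_1-y_1-i\eta$, so
$d(r(x)-r(y))=\tau+O(\sigma^2)$. It follows that
\begin{align*}
 G(r(x)-r(y))&=e^{i\kappa(x_1-y_1)}\frac{e^{\kappa\eta}}{4\pi\tau}\bigl(1+O(c_0^2)\bigr),\\
 j_+(x)\cdot j_-(y)&=e^{-i\kappa(x_1-y_1)}
 \bigl(\kappa^2|w_+(x)w_-(y)|+O(\kappa/c_0^2)\bigr).
\end{align*}
Moreover, $\re(1/\tau)\ge2/(17\ell)$. Fix $c_0$ small and then take $\kappa$
large. We obtain
$|\dual{\Ah_rj_-}{j_+}|\gtrsim\kappa^3\sigma^2e^{\kappa\eta}$, and division by
$\kappa\sigma$ completes the proof.
\end{proof}

In particular, the EFIE operator of every Lipschitz polyhedron has norm
$\simeq\kappa^{3/2}$ as $\kappa\to\infty$.

\subsection{A Lipschitz Obstacle with Faster Growth}\label{sec:counter}

The current used above radiates coherently into one beam. We now arrange small
current loops on a Lipschitz graph so that they radiate coherently into $2^n$
beams, while the number of loops is reduced only by a factor $(3/4)^n$.

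Two ingredients have precedents. Products of Gaussian integers are a standard
source of close lattice points on circles \cite{CG}. Periodic configurations
inside a Knapp slab appear in Bourgain's example for the Schr\"odinger maximal
function \cite{Bou}. The additional point here is that a set of digit expansions
in an imaginary base lies on a Lipschitz graph.

Let $e=(1,1,1)/\sqrt3$, and let $\Pi$ be the orthogonal projection onto
$e^\perp$.

\begin{lemma}\label{lem:points}
Let $n\ge1$, $B=100\,(n+1)!$ and $q=B^n$. There are a set
$\mathcal P_n\subset\Z^3\cap B(0,20q^2)$, a number $\mu_n\in[1,1.01]$, and a
measurable set $\Theta_n\subset\Sph\cap B(e_1,1/10)$ such that
\begin{itemize}
\item[\rm(i)] $\#\mathcal P_n=(3/4)^nq^4$, and $|p-p'|\le16|\Pi(p-p')|$ for all
$p,p'\in\mathcal P_n$;
\item[\rm(ii)] $\Theta_n$ has area at least $c\,2^nq^{-3}$, with $c>0$ absolute;
\item[\rm(iii)] $\operatorname{dist}(\mu_n\omega\cdot p,\Z)\le1/6$ for all
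$\omega\in\Theta_n$ and $p\in\mathcal P_n$.
\end{itemize}
\end{lemma}

\begin{proof}
Identify $\R^3$ with $\C\times\R$, and set
\begin{align*}
 \mathcal C&=\Bigl\{\sum_{k=0}^{n-1}d_k(iB)^k:\ d_k\in\Z,\ 0\le d_k<\tfrac34B\Bigr\},\\
 \mathcal P_n&=\bigl\{(z+10q(\nu_1+i\nu_2),\nu_3):\ z\in\mathcal C,\
 \nu\in\{0,\dots,q-1\}^3\bigr\}.
\end{align*}
Digits and their differences have modulus at most $\frac34(B-1)$. The digits
below position $k$ therefore contribute at most $\frac34B^k$ in modulus. In
particular, all elements of $\mathcal C$ and of $\mathcal C-\mathcal C$ have
modulus at most $q$, and $\mathcal P_n\subset B(0,20q^2)$.

\emph{The cone condition.}
Let $\Delta'$ be the difference of two distinct expansions, and let $a\ne0$ be
the difference of their digits at the highest position $k$ where they differ.
The functional $\re-\im$ takes the values $\pm1$ on the powers of $i$. Hence
\[
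 |\re\Delta'-\im\Delta'|\ge(|a|-\tfrac34)B^k>0
 \quad\text{and}\quad|\Delta'|\le(|a|+\tfrac34)B^k.
\]
Thus the expansions are distinct, which gives $\#\mathcal P_n$, and
$|\Delta'|\le7|\re\Delta'-\im\Delta'|$.

Now let $\Delta=p-p'$ and $D=\max_{j,l}|\Delta_j-\Delta_l|\le\sqrt2|\Pi\Delta|$.
If $p$ and $p'$ have the same $(\nu_1,\nu_2)$, then $|(\Delta_1,\Delta_2)|\le7D$
and $|\Delta_3|\le8D$, so $|\Delta|\le11D$. Otherwise
$\max\{|\Delta_1|,|\Delta_2|\}\ge9q\ge9|\Delta_3|$, so $|\Delta|\le2D$. This
proves (i).

\emph{The frequencies.}
For $s\in\{-1,1\}^n$, set
\[
 \xi_s=\prod_{j=1}^n\Bigl(1+s_jj\,\frac iB\Bigr)
 =\sum_{l=0}^nc_l(s)\Bigl(\frac iB\Bigr)^l,
\]
where the integers $c_l(s)$ are the coefficients of $\prod_j(1+s_jjt)$. They
satisfy $c_0=1$ and $\sum_l|c_l|\le(n+1)!=B/100$. All $\xi_s$ have the same
modulus $\mu_n\ge1$, and $|\xi_s-1|\le1/100$.

Different $s$ give polynomials with different roots. In $\xi_s-\xi_{s'}$, the
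first differing coefficient dominates the sum of the later terms, because
$\sum_l|c_l(s)-c_l(s')|<B$. The $2^n$ points $\xi_s$ are therefore distinct. As
$q\xi_s\in\Z[i]$, they are $1/q$-separated.

For $z\in\mathcal C$, the Euclidean product of $\xi_s$ and $z$ is
\[
 \re(\overline{\xi_s}z)=\sum_{l,k}c_l(s)\,d_k\re(i^{k-l})B^{k-l}.
\]
The terms with $k\ge l$ are integers, and those with $k=l-1$ vanish. The
remaining terms have total modulus at most
\[
 \frac B{100}\cdot\frac34(B-1)\sum_{t\ge2}B^{-t}\le\frac1{100}.
\]
Using $q\xi_s\in\Z[i]$ once more, we see that $(\xi_s,0)\cdot p$ is within
$1/100$ of an integer for every $p\in\mathcal P_n$.

\emph{The beams.}
Let $\Theta_n$ be the union over $s$ of the disjoint sets
\[
 \bigl\{(\omega',\omega_3)\in\Sph:\ |\mu_n\omega'-\xi_s|\le10^{-3}q^{-2},\
 |\mu_n\omega_3|\le10^{-3}q^{-1}\bigr\}.
\]
The second condition forces $\mu_n-|\mu_n\omega'|\le10^{-6}q^{-2}$. Each set
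therefore has area at least $cq^{-3}$, which proves (ii). On such a set,
$|(\mu_n\omega-(\xi_s,0))\cdot p|\le21\cdot10^{-3}$ for $p\in\mathcal P_n$, which
proves (iii).
\end{proof}

\begin{theorem}\label{thm:counter}
There are a bounded Lipschitz domain with connected boundary $\Gh$, a constant
$c>0$, and wavenumbers $\kappa_n\to\infty$ such that
\[
 \norm{\mathsf A^{(\kappa_n)}_{\Gh}}_{\mathscr L(\Xh,\Yh)}
 \ge c\,\kappa_n^{3/2}\exp\Bigl(c\sqrt{\log\kappa_n/\log\log\kappa_n}\Bigr).
\]
\end{theorem}

\begin{proof}
\emph{Step 1: The obstacle.}
With $q=q_n$ as in Lemma~\ref{lem:points}, set
\[
 h_n=\frac{2^{-n}}{200q_n^2},\qquad
 \mathcal Q_n=2^{-n}e_1+h_n\mathcal P_n\subset B(2^{-n}e_1,2^{-n}/10),\qquad
 \kappa_n=\frac{2\pi\mu_n}{h_n}.
\]
Any two distinct points $p\in\mathcal Q_n$ and $p'\in\mathcal Q_{n'}$ satisfy
\begin{equation}\label{eq:separation}
 \max\{h_n,h_{n'}\}\le|p-p'|\le16|\Pi(p-p')|.
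\end{equation}
For $n=n'$, this is Lemma~\ref{lem:points}(i). For $n<n'$, the vector $p-p'$ is
within $3t/10$ of $te_1$, where $t=2^{-n}-2^{-n'}$, and $|\Pi e_1|>4/5$.

For each $n$ and $p\in\mathcal Q_n$, let $\phi$ equal $p\cdot e$ on the disc in
$e^\perp$ with center $\Pi p$ and radius $h_n/64$. By \eqref{eq:separation}, two
such discs are at distance at least $|p-p'|/32$, so $\phi$ is $32$-Lipschitz on
their union. This union lies in the unit disc, and $|\phi|\le1$ on it. Extend
$\phi$ to a Lipschitz function on $e^\perp$ with $|\phi|\le1$ that vanishes
outside the disc of radius $3/2$. Then
\[
 \Dh=\{x\in\R^3:\ |\Pi x|<2,\ -2<x\cdot e<\phi(\Pi x)\}
\]
is a bounded Lipschitz domain with connected boundary. In each of the disjoint
balls $B(p,h_n/64)$, $p\in\mathcal Q_n$, its boundary is a flat disc with center
$p$ and normal $e$.

\emph{Step 2: The current.}
Fix $n$ and write $\kappa=\kappa_n$, $h=h_n$ and $N=\#\mathcal P_n$, so that
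$2\pi\le\kappa h\le7$. Fix a nonnegative
$w_0\in\mathscr C_0^\infty(B(0,1/64))$ with $w_0(0)>0$, and set
\[
 w(x)=\sum_{p\in\mathcal Q_n}w_0\Bigl(\frac{x-p}h\Bigr),\qquad
 j=\gamma_\times\nabla w.
\]
By \eqref{eq:loop}, the real current $j$ is divergence free and
$\norm j_{\Xh}^2\lesssim hN$. From \eqref{eq:efie} and the formula for
$E_\kappa1$,
\begin{equation}\label{eq:power}
 -\re\dual{\mathsf A^{(\kappa)}_{\Gh}j}{j}
 =\frac{\kappa^2}{16\pi^2}\int_{\Sph}|F(\omega)|^2\dd\omega,\qquad
 F(\omega)=\int_{\Gh}e^{-i\kappa\omega\cdot x}j(x)\dd s_x.
\end{equation}
Integration by parts on each flat disc gives
\[
 F(\omega)=i\kappa h^2(e\times\omega)
 \Bigl(\int_{e^\perp}e^{-i\kappa h\omega\cdot y}w_0(y)\dd s_y\Bigr)
 \sum_{p\in\mathcal Q_n}e^{-i\kappa\omega\cdot p}.
\]
The integral is bounded away from zero, since its phase has modulus at most
$7/64$. For $\omega\in\Theta_n$ we have $|e\times\omega|\ge1/2$, and the sum has
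modulus at least $N/2$ by Lemma~\ref{lem:points}(iii). By
Lemma~\ref{lem:points}(ii), the quantity \eqref{eq:power} is therefore
$\gtrsim2^nq^{-3}N^2$.

\emph{Step 3: Conclusion.}
Divide by $\norm j_{\Xh}^2$ and use $N=(3/4)^nq^4$ and
$\kappa\simeq h^{-1}\simeq2^nq^2$. This gives
\[
 \norm{\mathsf A^{(\kappa)}_{\Gh}}\gtrsim\kappa\,q\,(3/2)^n
 \simeq\kappa^{3/2}(9/8)^{n/2},
\]
with constants independent of $n$. Finally, $\log\kappa_n\simeq n^2\log(n+1)$,
so $n\simeq\sqrt{\log\kappa_n/\log\log\kappa_n}$.
\end{proof}

\section{Parametric Holomorphy}\label{sec:param}

We now apply Theorem~\ref{thm:main} to an affine family
$r_y=\psi_0+\sum_{j\ge1}y_j\psi_j$, $y\in[-1,1]^{\mathbb N}$. Assume that every
$r_y$ is admissible and that $(\norm{\psi_j}_{W^{1,\infty}(\Dh)})_j\in\ell^p$ for
some $p\in(0,1)$. The family $\fT=\{r_y\}$ is then compact. Define the weights
\[
 b_j(\kappa)=\norm{D\psi_j}_{L^\infty(\Dh)}+\kappa\norm{\psi_j}_{L^\infty(\Dh)}.
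\]

\begin{corollary}
There is $\varepsilon_0>0$ such that, for all $\kappa\ge1$, the map
$y\mapsto\Ah_{r_y}$ extends holomorphically in each variable to the complex
sequences $z$ with
\[
 \sum_{j\ge1}b_j(\kappa)\operatorname{dist}(z_j,[-1,1])<\varepsilon_0.
\]
The extension is bounded there by $C_\varepsilon\kappa^{5/3+\varepsilon}$ for each
$\varepsilon>0$. Under the additional hypothesis of Corollary~\ref{cor:family}, it
is bounded by $C\kappa^{3/2}$.
\end{corollary}

\begin{proof}
Take $\varepsilon_0=\delta_0$ from \eqref{eq:compact}, and let $y_j\in[-1,1]$ be
nearest to $z_j$. Then $r_z\in\fT_{\delta_0}\subset\fU_m$ and
$\kappa\norm{r_z-r_y}_{L^\infty}\le\varepsilon_0$. Theorem~\ref{thm:main} applies
with $r_0=r_y$, and both $\kappa\eta(r_z)$ and $\kappa\zeta$ are at most
$2\varepsilon_0$.
\end{proof}

This is the form of holomorphy required in \cite{CCS}. To obtain polynomial growth
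from \eqref{eq:old}, one needs the larger weights
$\kappa\norm{\psi_j}_{W^{1,\infty}}$. Here, a mode that varies on a scale below
the wavelength has a weight comparable to $\norm{D\psi_j}_{L^\infty}$,
independently of $\kappa$.

\section{Concluding Remarks}\label{sec:conclusion}

We have bounded the holomorphic extension of the EFIE operator through a
restriction estimate on a real surface. For piecewise $\mathscr C^{1,\alpha}$
boundaries this gives the power $\kappa^{3/2}$ and the exponential rate
$\eta(r)$, both of which are attained on polyhedra. We do not claim that the
powers of $1+\kappa\eta$ and $1+\kappa\zeta$ are optimal.

For general Lipschitz boundaries we have proved the bound
$\kappa^{5/3+\varepsilon}$ and excluded every bound of the form
$\kappa^{3/2}(\log\kappa)^A$. We have not determined whether
$\kappa^{3/2+\varepsilon}$ holds in this generality. The excess in
Theorem~\ref{thm:counter} is smaller than any power of $\kappa$, while
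\eqref{eq:DZ} uses only the growth of area and not the graph structure. By
Theorem~\ref{thm:single}, any restriction exponent $\beta<2/3$ for Lipschitz
graphs would lower the power in \eqref{eq:new} to $1+\beta$.

\end{document}
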